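\documentclass[11pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\TT}{\mathrm T}
\newcommand{\OO}{\mathcal O}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Rep}{\mathrm{Rep}_{X,\mathrm{an}}(\pi,G)}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rema}[thm]{Remark}
\numberwithin{equation}{section}

\title[Twisted representation varieties via hamiltonian flows]
{Twisted representation varieties of a closed surface as stratified
holomorphic symplectic spaces via hamiltonian flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Huebschmann's theorem that the twisted representation
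varieties of a closed surface in a complex reductive group are stratified
holomorphic symplectic spaces with Whitney regular strata. The hamiltonian
vector fields of finitely many invariant polynomials replace the holomorphic
symplectic slice theorem and the local models.
\end{abstract}

\maketitle

\noindent 2020 Mathematics Subject Classification.
Primary: 53D30. Secondary: 14L24, 32S60, 53D17, 53D20.

\smallskip
\noindent Keywords and Phrases: representation variety, holomorphic symplectic
reduction, extended moduli space, orbit type, Whitney stratification.

\tableofcontents

\section{Introduction}

In \cite{Gol}, W. Goldman put a symplectic structure on the regular part of
the space of representations of a surface group in a reductive Lie group. For
a complex group, these spaces and their twisted versions correspond to the
moduli spaces of Hitchin's self-duality equations \cite{Hit}, and most of them
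are singular. J. Huebschmann proved that a twisted representation variety
carries a holomorphic Poisson bracket, defined at the singular points as well,
and that its orbit type pieces are symplectic and form a complex Whitney
stratification \cite[Theorem 5.1]{Hue21}. The purpose of this paper is a
simpler proof of that result, stated below as Theorem \ref{main}. The genus is
arbitrary, and the group need not be connected.

The proof in \cite{Hue21} starts from the extended moduli space of
\cite{Hue95,Jef} and adapts the work of Mayrand \cite{May}, itself modelled on
that of Sjamaar and Lerman \cite{SL}. It combines the holomorphic slice theorem
of Heinzner and Loose \cite{HL} with an equivariant holomorphic
Darboux--Weinstein theorem to put the momentum mapping into normal form, and
it then studies the resulting linear quotients. Losev obtained such a normal
form for affine varieties \cite{Los06}. The corresponding results for Higgs
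bundles \cite{Fan,Cao} also pass through linear local models. For algebraic
hamiltonian actions, the smoothness and the dimensions of the strata are
treated in \cite{Los09}, and the finiteness of the set of symplectic leaves is
deduced from Luna's slice theorem in \cite[Proposition 2.8]{KS}.

We start from the same extended moduli space but construct neither slices nor
local models. Generators of the ring of invariants embed the quotient in some
$\CC^n$, and their hamiltonian vector fields descend to polynomial vector
fields $v_1,\dots,v_n$. The key observation is one of linear algebra. At a
point with closed orbit, the derivative of the quotient map is invariant under
the stabilizer, so it sees only the fixed tangent vectors; and the fixed
vectors annihilated by the derivative of the momentum mapping are spanned by
the hamiltonian vector fields of the generators. It follows that the locus
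where the $v_i$ span a $d$-dimensional space has dimension at most $d$. Since
their flows move each point of that locus in $d$ independent directions, the
locus is smooth and the $v_i$ span its tangent spaces. The frontier condition,
the symplectic structures and the Whitney conditions all follow from this.

Beyond the extended moduli space, which enters the very definition of the
spaces in question, we use textbook algebraic geometry and invariant theory,
Matsushima's theorem on stabilizers, and the curve selection lemma. The
general comparison between algebraic and analytic quotients of an affine
variety is quoted in Section \ref{analytic}, solely to identify the underlying
complex space with that of \cite{Hue21}.

Several of the individual steps are borrowed. The descent of the bracket is
the argument of Arms, Cushman and Gotay \cite{ACG}, also used in \cite{Hue21}.
Part (1) of Proposition \ref{tangent} is a known fact, usually read off from
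the slice theorem \cite{Lun73}. Sweeping out strata by hamiltonian flows goes
back to \cite{SL}. Stratifying a Poisson variety by rank, with the help of the
invariance of singular loci, is familiar from \cite{BG} and
\cite[Proposition 3.1]{Kal}. The Whitney regularity of decompositions by
tangent vector fields appears in \cite{BR} and, for condition (a), in
\cite{LS}; our proof of condition (b) is the curve argument of Kuo \cite{Kuo}
and Verdier \cite{Ver}. What we add is the direct dimension bound
(Propositions \ref{tangent} and \ref{bound}), which lets these arguments run
on the quotient itself.

\section{The hamiltonian structure of the extended moduli space}
\label{extended}

Let $K$ be a compact Lie group, $G=K^\CC$ its complexification, and $\fk$,
$\fg$ their Lie algebras. Fix an invariant inner product on $\fk$. We write
its $\CC$-bilinear extension as $\,\cdot\,$ and use it to identify $\fg$ with
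$\fg^*$. Let $\pi$ be the fundamental group of a closed orientable surface of
genus $\ell$, presented by generators $x_1,y_1,\dots,x_\ell,y_\ell$ and the
relator $r=\prod[x_j,y_j]$. The group $G$ acts by conjugation on the smooth
affine variety $M=G^{2\ell}$, and each word in the generators, in particular
$r$, defines an equivariant morphism $M\to G$. Let $X$ be a central element of
$\fk$ such that $z=\exp X$ is central in $K$, and hence in $G$. Put
\[
Z=r^{-1}(z)\subseteq M ,
\]
and suppose that $Z$ is not empty. All varieties and complex spaces carry
their reduced structures. Topological terms refer to the classical topology
unless we say otherwise.

Let $\theta$ and $\bar\theta$ be the left and right invariant Maurer--Cartan
forms of $G$, and consider $\lambda=\frac1{12}[\theta,\theta]\cdot\theta$ on
$G$ and $\Omega=\frac12\theta_1\cdot\bar\theta_2$ on $G\times G$. Choose a
$2$-chain $c=\sum n_j[a_j|b_j]$ of the free group on the generators with
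$\partial c=[r]$. Then
\[
\omega_c=\sum n_j\,(a_j,b_j)^*\Omega
\]
is a $G$-invariant \emph{algebraic} $2$-form on $M$. It does not depend on
$c$, since a $2$-cycle of a free group is a boundary and boundaries contribute
zero \cite[Section 2]{Hue95}. Let $\beta$ be the invariant $2$-form on $\fg$
given by
\[
\beta_\xi(u,v)=\int_0^1t^2(\exp^*\lambda)_{t\xi}(\xi,u,v)\,dt .
\]
The following is the extended moduli space construction
\cite[Theorems 1 and 2, the Remark in Section 1, and Sections 4--6]{Hue95}.
That paper allows any Lie group with a possibly indefinite invariant form, so
it applies to the real and imaginary parts of ours.

\begin{prop}[\cite{Hue95}]\label{quoted}
Let $\rho$ be a holomorphic map from an open subset of $M$ to the set of
regular points of $\exp\colon\fg\to G$, with $\exp\circ\rho=r$. Then
$\omega_c-\rho^*\beta$ is closed, and its contraction with the vector field
generated by $\xi\in\fg$ is $d(\xi\cdot\rho)$, up to a universal sign. It is
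non-degenerate at each point $p$ such that $\rho(p)$ is central in $\fg$ and
$r(p)$ is central in $G$.
\end{prop}

Let $O\subseteq\fg$ consist of the elements whose eigenvalues, in a fixed
faithful representation of $G$, have modulus less than $1$. It is open and
invariant, and $\exp$ maps it biholomorphically onto an open subset of $G$. On
$r^{-1}(z\exp O)$ define
\[
\mu=\log(z^{-1}r),\qquad \mu_\CC=X+\mu,\qquad
\omega=\omega_c-\mu_\CC^*\beta .
\]
The map $\mu$ is $G$-equivariant. The form $(\exp^*\lambda)_\xi$ depends only
on $\operatorname{ad}\xi$ and vanishes when one of its arguments is central.
Hence $\beta_{X+\xi}=\beta_\xi$, so that $\omega=\omega_c-\mu^*\beta$ is
$G$-invariant. Let $U$ be the set where $\omega$ is non-degenerate.
Proposition \ref{quoted}, applied to $\rho=\mu_\CC$, and the equality
$\beta_0=0$ give all that we shall need:
\begin{enumerate}
\item[(E1)] $U$ is an invariant open neighborhood of $Z$, the form $\omega$ is
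an invariant holomorphic symplectic form on $U$, and $\mu$ is, up to sign, an
equivariant momentum mapping, with $\mu^{-1}(0)=\mu_\CC^{-1}(X)=Z$.
\item[(E2)] For $p\in Z$ we have $\omega_p=(\omega_c)_p$ and
$\ker d\mu_p=\ker dr_p$.
\end{enumerate}

\section{Reduction by means of hamiltonian flows}\label{reduction}

\subsection{Stratified spaces}

A \emph{complex analytic stratification} of a complex space $R$ is a locally
finite partition into connected locally closed complex submanifolds, the
strata, such that the closure of each stratum is analytic and is a union of
strata. As in \cite{Hue21}, we also require that it refine the partition
defined by
$R\supseteq\operatorname{Sing}R\supseteq
\operatorname{Sing}\operatorname{Sing}R\supseteq\cdots$.
It is a \emph{complex Whitney stratification} if the following holds in local
embeddings into affine space. Let $S\ne S'$ be strata, and let $x_m\in S'$ and
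$y_m\in S$ converge to $y_0\in S$. Suppose that $\TT_{x_m}S'$ converges to
$\tau$ and that the lines $\RR(x_m-y_m)$ converge to $l$. Then
\[
\text{(a)}\quad \TT_{y_0}S\subseteq\tau,\qquad\qquad
\text{(b)}\quad l\subseteq\tau .
\]
These conditions do not depend on the embedding. A \emph{stratified
holomorphic symplectic structure} on $R$ \cite[Definition 3.1]{Hue21} is a
complex analytic stratification together with a Poisson bracket on the sheaf
$\OO_R$ that restricts, on every stratum, to the bracket of a holomorphic
symplectic form.

\subsection{The quotient and its closed orbits}

Choose generators $f_1,\dots,f_n$ of $\CC[M]^G$ and put
\[
q=(f_1,\dots,f_n)\colon M\longrightarrow\CC^n,\qquad R=q(Z).
\]
We use three standard facts; see \cite[Chapter 1, \S2]{MFK} for the first two
and \cite{Mat} for the third.
\begin{enumerate}
\item[(Q1)] The map $q$ sends Zariski closed invariant sets to Zariski closed
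sets, and $q^*$ identifies $\CC[R]$ with $\CC[Z]^G$.
\item[(Q2)] Each non-empty fiber of $q$ contains exactly one closed orbit. It
lies in the closure of every other orbit in the fiber, and so has smaller
dimension than each of them.
\item[(Q3)] The stabilizer of a point with closed orbit is reductive.
\end{enumerate}
For $y\in R$, the closed orbit over $y$ lies in $Z$. The conjugacy class $(H)$
of its stabilizers is the \emph{orbit type} of $y$, and $R_{(H)}$ denotes the
set of points of that type. The \emph{orbit type decomposition} of $R$ is the
partition into the connected components of the sets $R_{(H)}$.

The set $Z_k=\{p\in Z;\ \dim Gp\le k\}$ is invariant and Zariski closed. By
(Q2), the points of $Z$ whose orbit is closed and of dimension $k$ form the
set
\begin{equation}\label{Ck}
C_k=Z_k\setminus q^{-1}(q(Z_{k-1})).
\end{equation}
By (Q1), $C_k$ is Zariski open in $Z_k$.

\subsection{Poisson structure}

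For a holomorphic function $f$ on an open subset of $U$, define $V_f$ by
$\omega(\,\cdot\,,V_f)=df$, and put $\{f,h\}=V_fh=\omega(V_f,V_h)$. If $f$ is
invariant, then $V_f$ is invariant, and $d\mu(V_f)=0$ by the momentum
property. Thus integral curves of $V_f$ that start in $Z$ stay in $Z$.
Consequently,
\begin{equation}\label{noether}
\text{for invariant $f$, the function $\{f,h\}|_Z$ depends only on $h|_Z$.}
\end{equation}

By (E2), $\omega$ is an algebraic non-degenerate form on the vector bundle
$\TT M|_Z$, so its inverse is algebraic too. The invariant functions
$\{f_i,f_j\}|_Z$ are therefore regular. By (Q1) there are polynomials
$P_{ij}=-P_{ji}$ on $\CC^n$ with $\{f_i,f_j\}=P_{ij}\circ q$ on $Z$. For
holomorphic functions $F,F'$ on an open subset of $\CC^n$, put
$\{F,F'\}_R=\sum P_{ij}\,\partial_iF\,\partial_jF'$. The chain rule gives
\begin{equation}\label{bracket}
\{F,F'\}_R\circ q=\{F\circ q,F'\circ q\}\quad\text{on } Z .
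\end{equation}

\begin{prop}\label{poisson}
The operation $\{\,\cdot\,,\,\cdot\,\}_R$ induces a Poisson bracket on the
sheaf $\OO_R$ of holomorphic functions on $R$.
\end{prop}

\begin{proof}
By \eqref{noether}, \eqref{bracket} and skew symmetry, $\{F,F'\}_R|_R$ depends
only on $F|_R$ and $F'|_R$. The same two statements give
\[
\{F,\{F',F''\}_R\}_R\circ q=\{F\circ q,\{F'\circ q,F''\circ q\}\}
\quad\text{on } Z,
\]
so the Jacobi identity descends. The Leibniz rule is clear.
\end{proof}

Write $V_i=V_{f_i}$, and let $v_i=\sum_jP_{ij}\partial_j$, a polynomial vector
field on $\CC^n$. Then
\begin{equation}\label{related}
dq_p(V_i(p))=v_i(q(p)),\qquad p\in Z .
\end{equation}
For $y\in R$, let $D_y\subseteq\CC^n$ be the span of $v_1(y),\dots,v_n(y)$.
Its dimension is the rank of the matrix $(P_{ij}(y))$. Hence the sets
\[
R_d=\{y\in R;\ \dim D_y=d\},\qquad 0\le d\le n,
\]
are Zariski locally closed. We shall show that their components are the
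strata.

\subsection{Linear algebra at a closed orbit}

Let $p\in Z$ have closed orbit and stabilizer $H$, with Lie algebra $\fh$, and
let $y=q(p)$. Consider the $H$-modules
\[
A=\TT_p(Gp)\ \subseteq\ N=\ker d\mu_p\ \subseteq\ T=\TT_pM .
\]
By the momentum property, $N$ is the $\omega$-orthogonal complement of $A$ in
$T$.

\begin{prop}\label{tangent}
\begin{enumerate}
\item The vectors $V_1(p),\dots,V_n(p)$ span $N^H$.
\item $dq_p(N)=D_y$.
\item The map $dq_p$ induces an isomorphism $N^H/A^H\to D_y$, and
\begin{equation}\label{dimension}
\dim D_y=2\ell\dim\fg^H-2\dim(\fg/\fh)^H .
\end{equation}
In particular, $\dim D_y$ depends only on the orbit type of $y$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $A^\circ\subseteq T^*$ be the annihilator of $A$. The isomorphism
$T^*\to T$ defined by $\omega$ is $H$-equivariant and carries $A^\circ$ onto
$N$. So we must show that the covectors $(df_i)_p$, which lie in
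$(A^\circ)^H$, span this space. Let $I\subseteq\CC[M]$ be the ideal of the
smooth closed subvariety $Gp\cong G/H$. Then $I/I^2$ is the module of regular
sections of the conormal bundle of $Gp$. Any $\alpha\in(A^\circ)^H$ extends to
the invariant section $gp\mapsto g\alpha$. Since $G$ is reductive,
$I^G\to(I/I^2)^G$ is onto. Hence $\alpha=df_p$ for an invariant regular
function $f$, and $f$ is a polynomial in the $f_i$.

(2) By (Q3), $N$ is the direct sum of $N^H$ and of non-trivial irreducible
$H$-modules. The linear map $dq_p$ is $H$-invariant, so it vanishes on the
latter. Thus $dq_p(N)=dq_p(N^H)$, and this is $D_y$ by (1) and
\eqref{related}.

(3) A fixed vector is $\omega$-orthogonal to every non-trivial irreducible
submodule of $T$. Hence $\omega$ is non-degenerate on $T^H$, and $A^H$ and
$N^H$ are orthogonal complements of each other in $T^H$. A vector $u\in T^H$
satisfies $dq_p(u)=0$ if and only if it is orthogonal to all $V_i(p)$. By (1),
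this means that $u\in A^H$. So $D_y\cong N^H/A^H$, and this space has
dimension $\dim T^H-2\dim A^H$. Finally, $A\cong\fg/\fh$ as an $H$-module, and
translation gives $T\cong\fg^{2\ell}$ because $H$ commutes with the entries of
$p$.
\end{proof}

\begin{prop}\label{bound}
The variety $R_d$ has dimension at most $d$.
\end{prop}

\begin{proof}
By \eqref{Ck}, each set $C=C_k\cap q^{-1}(R_d)$ is Zariski locally closed, and
$R_d$ is the union of the finitely many images $q(C)$. Since $r$ is constant
on $C$, the Zariski tangent space of $C$ at any point $p$ lies in
$\ker dr_p=N$. By Proposition \ref{tangent}(2), the derivative of $q|_C$ has
rank at most $d$ everywhere. In characteristic zero this implies
$\dim\overline{q(C)}\le d$ \cite[Proposition III.10.6]{Har}.
\end{proof}

\subsection{Flows and stratification}

Let $\phi^i_t$ be the local holomorphic flow of $v_i$ on $\CC^n$. Call a
subset $E$ of $R$ \emph{flow-invariant} if it contains every integral curve of
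every $v_i$, defined on a disk, that meets it. For such a set and small $t$,
the local biholomorphism $\phi^i_t$ carries the germ of $E$ at $y$ onto the
germ of $E$ at $\phi^i_t(y)$. Hence the closure and the connected components
of $E$ are flow-invariant, and so is the singular locus of $E$ when $E$ is a
locally closed subvariety.

\begin{prop}\label{flows}
The sets $R_{(H)}$, $R_d$ and $R$ are flow-invariant.
\end{prop}

\begin{proof}
Let $y\in R$, choose $p\in C_k$ over $y$, and let $p(t)$ be the integral curve
of $V_i$ through $p$. It stays in $Z$. As $V_i$ is invariant, $gp(t)$ is also
an integral curve for each $g\in G$. By uniqueness, $gp(t)=p(t)$ if and only
if $gp=p$. So the stabilizer of $p(t)$ is constant, and $p(t)\in Z_k$. Since
$C_k$ is open in $Z_k$, the orbit of $p(t)$ is closed for small $t$. By
\eqref{related}, $q(p(t))=\phi^i_t(y)$. Thus, for small $t$, the point
$\phi^i_t(y)$ lies in $R$ and has the orbit type of $y$.

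Since $R$ is closed, an integral curve that meets $R$ therefore stays in $R$,
and the orbit type along it is locally constant, hence constant. By
Proposition \ref{tangent}(3), each $R_d$ is a union of sets $R_{(H)}$.
\end{proof}

\begin{prop}\label{smooth}
Each non-empty $R_d$ is smooth of pure dimension $d$, with $\TT_yR_d=D_y$.
Every flow-invariant subset of $R$ is a union of connected components of the
sets $R_d$.
\end{prop}

\begin{proof}
Let $y\in R_d$, and choose a basis $v_{i_1}(y),\dots,v_{i_d}(y)$ of $D_y$. The
map
\[
(t_1,\dots,t_d)\longmapsto
\phi^{i_1}_{t_1}\circ\cdots\circ\phi^{i_d}_{t_d}(y)
\]
embeds a small polydisk as a $d$-dimensional submanifold $L_y$ of $\CC^n$,
with $\TT_yL_y=D_y$. Every flow-invariant set that contains $y$ contains
$L_y$. In particular $L_y\subseteq R_d$, so $R_d$ has pure dimension $d$ by
Proposition \ref{bound}. The singular locus of $R_d$ is flow-invariant and has
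dimension less than $d$. It can contain no $L_y$, and so it is empty.

It follows that $L_y$ is a neighborhood of $y$ in $R_d$, whence
$\TT_yR_d=D_y$. It also follows that a flow-invariant set $E$ meets $R_d$ in
an open subset of $R_d$. So does $R\setminus E$, which is flow-invariant as
well.
\end{proof}

\begin{thm}\label{strata}
The pieces of the orbit type decomposition of $R$ are the connected components
of the sets $R_d$. They form a finite complex Whitney stratification, and the
bracket of Proposition {\rm\ref{poisson}} restricts to a holomorphic
symplectic Poisson bracket on each of them.
\end{thm}

\begin{proof}
\emph{The stratification.} Each $R_{(H)}$ is flow-invariant and lies in a
single $R_d$. By Proposition \ref{smooth} it is a union of components of that
$R_d$, which proves the first claim. The components of the smooth varieties
$R_d$ are finite in number and Zariski locally closed, so their closures are
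algebraic. These closures are flow-invariant, as are $\operatorname{Sing}R$,
$\operatorname{Sing}\operatorname{Sing}R$, and so on. By Proposition
\ref{smooth}, all these sets are unions of strata.

\smallskip
\emph{The symplectic structures.} Let $S$ be a stratum and $y\in S$. The skew
matrix $(P_{ij}(y))$ has image $D_y=\TT_yS$, so it is a non-degenerate element
of $\Lambda^2\TT_yS$. Thus $\{\,\cdot\,,\,\cdot\,\}_R$ restricts to the
bracket of a non-degenerate holomorphic bivector field on $S$. Holomorphic
functions on $S$ extend locally to $R$, so this bracket inherits the Jacobi
identity. Its inverse $\omega_S$ is therefore a holomorphic symplectic form.

\smallskip
\emph{The Whitney conditions.} Let $S\neq S'$ be strata and $y_0\in S$. The
continuous vector fields $v_i$ are tangent to $S'$ and span $\TT_{y_0}S$. This
gives (a). If (b) fails at $y_0$, then for some $\varepsilon>0$ the point
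$(y_0,y_0)$ lies in the closure of
\[
B=\{(x,y)\in S'\times S;\ \dist(x-y,D_x)\ge\varepsilon|x-y|\}.
\]
The inequality says that $|x-y-\sum a_iv_i(x)|\ge\varepsilon|x-y|$ for all
$a\in\CC^n$, so $B$ is semialgebraic. By the curve selection lemma
\cite[Proposition 8.1.13]{BCR}, a point in the closure of a semialgebraic set
is the initial point of a real analytic curve that otherwise runs in the set.
So there is a curve $(x(t),y(t))$, real analytic near $t=0$, that starts at
$(y_0,y_0)$ and lies in $B$ for small $t>0$. Write
\[
w(t)=x(t)-y(t)=t^kb+O(t^{k+1}),\qquad b\ne0,\quad k\geq 1 .
\]
Some of the $v_i$ form a frame of $\TT S$ near $y_0$. Hence
$\dot y(t)=\sum a_i(t)v_i(y(t))$ with bounded coefficients $a_i(t)$. For $t>0$
the vector
\[
u(t)=\dot x(t)-\sum a_i(t)v_i(x(t))
\]
lies in $\TT_{x(t)}S'=D_{x(t)}$. Since $v_i(x)-v_i(y)=O(|w|)$, we have
$u=\dot w+O(t^k)$, and therefore $(t/k)u=w+O(t^{k+1})$. Thus
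$\dist(w,D_{x(t)})=O(t|w|)$, which contradicts the definition of $B$.
\end{proof}

\section{The analytic twisted representation variety}\label{analytic}

We recall the space defined in \cite[Section 5]{Hue21}. The polar
decomposition $g=k\exp(iY)$, with $k\in K$ and $Y\in\fk$, identifies $G$ with
the cotangent bundle of $K$. The momentum mapping of the conjugation action of
$K$ on $M$ is then, up to sign,
\[
\mu_\RR(g_1,\dots,g_{2\ell})=\sum(\Ad_{k_j}Y_j-Y_j),\qquad
g_j=k_j\exp(iY_j).
\]
A point of $Z=\mu_\CC^{-1}(X)$ is \emph{semistable} if the closure of its
$G$-orbit meets $\mu_\RR^{-1}(0)$. The \emph{twisted analytic representation
variety} $\Rep$ is the analytic quotient of the set of semistable points of
$Z$. It is the space of closed orbits in that set, with the quotient topology
and the sheaf of invariant holomorphic functions.

\begin{prop}\label{compare}
Every point of $Z$ is semistable, and $q$ identifies $\Rep$ with the complex
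space $R$.
\end{prop}

\begin{proof}
The first claim is the usual Kempf--Ness argument. Let $\xi\in\fk$. Replacing
$g=k\exp(iY)$ by $g\exp(it\xi)$ replaces $\exp(2iY)$ by
$\exp(it\xi)\exp(2iY)\exp(it\xi)$. Pairing the logarithmic derivative at $t=0$
with $Y$ shows that $|Y|^2$ has derivative $2Y\cdot\xi$. Since
$g^{-1}=k^{-1}\exp(-i\Ad_kY)$, the derivative of $|Y|^2$ along $\exp(it\xi)g$
is $2\Ad_kY\cdot\xi$. Hence the function $\varphi=\sum|Y_j|^2$ on $M$
satisfies
\[
\tfrac{d}{dt}\big|_{t=0}\,\varphi(\exp(it\xi)p)=\pm2\,\mu_\RR(p)\cdot\xi .
\]
Being proper and non-negative, $\varphi$ attains a minimum on the closure of
any orbit in $Z$, and $\mu_\RR$ vanishes at that minimum.

By (Q2), $q$ now identifies the points of $\Rep$ with those of $R$. For any
affine variety with an algebraic action of a reductive group, the affine
quotient carries the quotient of the classical topology \cite{Nee}, and its
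holomorphic functions on an open set are the invariant holomorphic functions
on the preimage \cite{Lun76}, \cite[\S6.4]{Hei}. Apply this to $Z$.
\end{proof}

\begin{thm}\label{main}
Let $G=K^\CC$ be a complex reductive group, with an invariant inner product on
$\fk$. Let $X$ be a central element of $\fk$ such that $\exp X$ is central in
$K$ and $\mu_\CC^{-1}(X)$ is not empty. These data determine a stratified
holomorphic symplectic structure on $\Rep$. Its strata are the pieces of the
orbit type decomposition, and they form a complex Whitney stratification.
\end{thm}

\begin{proof}
Combine Propositions \ref{compare} and \ref{poisson} with Theorem
\ref{strata}. The orbit types depend only on the $G$-variety $Z$. By
\eqref{bracket} and (E2), the bracket is obtained from the form $\omega_c$
along $Z$ by pulling back functions, so it does not depend on the choice of
$c$, $O$, or the generators $f_i$.
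\end{proof}

\begin{rema}
The structure is the one constructed in \cite{Hue21}. The bracket there is
likewise induced from $\omega$ through invariant functions, as in
\eqref{bracket}. If one prefers to label the strata by the stabilizers in $K$
of the points of $\mu_\RR^{-1}(0)\cap Z$, the decomposition is the same.
Indeed, such a point $p$ has closed orbit and $G_p=(K_p)^\CC$ \cite{HL}, and
closed subgroups of $K$ whose complexifications are conjugate in $G$ are
conjugate in $K$, by the conjugacy of maximal compact subgroups and the
uniqueness of the polar decomposition.
\end{rema}

\begin{rema}
The proof also shows that the bracket and the strata are algebraic, that the
strata are the components of the loci where the bracket has constant rank, and
that a stratum of type $(H)$ has the dimension \eqref{dimension}. Since
$\omega_S(v_i,v_j)=P_{ij}$ corresponds to $\omega(V_i,V_j)$, Proposition
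\ref{tangent} identifies $\omega_S$ with the form that $\omega$ induces on
$N^H/A^H=\mathrm H^1(\pi,\fg_p)^H$, where $\fg_p$ is $\fg$ with the
$\pi$-action defined by $p$. By \cite[Theorem 4.4]{Hue95} this is Goldman's
cup product pairing. No complex structure on the surface is involved.
\end{rema}

\begin{rema}
The argument does not produce the local normal form of \cite{May,Hue21}, and
it does not treat the non-affine K\"ahler manifolds considered there. Neither
is part of Theorem \ref{main}.
\end{rema}

\end{document}
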